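\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title{$(1,2,2,2,2,2)$-Packing Colorings of Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$(1,2,2,2,2,2)$-packing colorable} if its vertices can be split into one independent set and five sets in each of which all distances exceed $2$. We prove that the Petersen graph is the only connected subcubic graph without such a coloring. This answers a question of Gastineau and Togni, who obtained a coloring with six sets of the second kind. The number five is best possible, and the proof does not use a computer.

\paragraph{Keywords:} graph, $S$-packing coloring, cubic graph, Petersen graph.
\end{abstract}

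\section{Introduction}

A set of vertices of a graph is a \emph{$d$-packing} if any two of its elements are at distance more than $d$. For $S=(s_1,\ldots,s_k)$, an \emph{$S$-packing coloring}, or \emph{$S$-coloring}, is a partition of the vertices into $k$ possibly empty sets, the $i$th of which is an $s_i$-packing. Repetitions in $S$ are written as exponents. For connected subcubic graphs, Brooks' theorem gives a $(1^3)$-coloring with the exception of $K_4$, and Cranston and Kim~\cite{CK} gave a $(2^8)$-coloring with the exception of the Petersen graph.

Between these two extremes, Gastineau and Togni~\cite{GT} proved that all subcubic graphs are $(1,1,2,2,2)$-colorable and $(1,2^6)$-colorable. The first result was improved by Liu, Zhang and Zhang~\cite{LZZ}, then by El Zein and Mortada~\cite{EM}, and finally by Hou, Liu and Wang~\cite{HLW}, who reached $(1,1,2,2)$ for every connected subcubic graph but the Petersen graph.

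For the second result, Gastineau and Togni asked, on the basis of a computer search, whether the Petersen graph is the only obstacle to a $(1,2^5)$-coloring. The answer is known to be positive for cubic Halin graphs (Tarhini and Togni~\cite{TT}), for subcubic graphs in which the vertices of degree $3$ with three neighbors of degree $3$ are pairwise non-adjacent (Mortada and Togni~\cite{MT}), and for planar subcubic graphs (Liu and Wang~\cite{LW}, by a computer-assisted proof). Choi and Liu~\cite{CL} proved a list version of the $(1,2^6)$ bound. To our knowledge, $(1,2^6)$ has remained the best general bound.

This paper answers the question in full: every connected subcubic graph other than the Petersen graph is $(1,2^5)$-colorable (Theorem~\ref{main}). Section~2 contains two tools, on squares of paths and on systems of linear constraints. Section~3 proves the theorem, and Section~4 lists open problems.

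Several ideas come from earlier work. Coloring the square of the graph after deleting an independent set is the approach of~\cite{CL,MT}, and independent sets of maximum weight, for a different weight, are used in~\cite{MT}. Proposition~\ref{sys} is modeled on the degree-choosability theorem of Borodin~\cite{Bor} and of Erd\H{o}s, Rubin and Taylor~\cite{ERT}, and on its algebraic proof by Hladk\'y, Kr\'al' and Schauz~\cite{HKS}. Claim~\ref{acyclic} is an exchange argument in the manner of Catlin~\cite{Cat}; similar exchanges appear in~\cite{HLW}.

\subsection{Notation}

Graphs are finite and simple. A \emph{theta} is a graph made of three internally disjoint paths with the same two ends. An \emph{end-block} of a connected graph is a block with at most one cut vertex.

The five colors of the $2$-packings are represented by five real numbers that are linearly independent over $\mathbb Q$. The word \emph{color} always refers to these numbers. Thus two sums of colors are equal only if they have the same terms, counted with multiplicity.

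\section{Colorings with linear constraints}

\subsection{Squares of paths}

\begin{prop}\label{path}
Let $p_1\cdots p_k$ be a path, $k\ge4$, whose ends have colors $c_1$ and $c_k$. For $1<i<k$, let two colors, possibly equal, be forbidden at $p_i$, and let $f_i$ be their sum. Assume the following conditions:
\begin{itemize}
\item if $k$ is even: $f_{i}\ne f_{i+1}$ for every even $i\le k-2$;
\item if $k=5$: $c_1+f_2\ne f_4+c_5$;
\item if $k\ge7$ is odd: $f_{i}\ne f_{i+1}$ for every even $i\le k-7$, and $f_{k-5}+f_{k-2}\ne f_{k-4}+f_{k-1}$.
\end{itemize}
Then the coloring of the ends extends to a proper coloring of the square of the path that avoids the forbidden colors.
\end{prop}

\begin{proof}
Each $f_i$ occurs in at most one condition. So if the two colors forbidden at $p_i$ are equal, one of them can be changed while keeping the conditions. We may thus assume that each inner vertex $p_i$ has a list $L_i$ of exactly three allowed colors.

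If $k=4$, then $L_2\neq L_3$, so $L_2\setminus\{c_1,c_4\}$ and $L_3\setminus\{c_1,c_4\}$ are non-empty and are not the same singleton.

If $k=5$, then $L_2\setminus\{c_1\}$ and $L_4\setminus\{c_5\}$ have at least two elements and are not the same $2$-set. Hence any color of $L_3\setminus\{c_1,c_5\}$ on $p_3$ extends to $p_2$ and $p_4$.

If $k=7$, choose $2$-subsets $A,B,C,D$ of $L_2\setminus\{c_1\}$, $L_3\setminus\{c_1\}$, $L_5\setminus\{c_7\}$, $L_6\setminus\{c_7\}$ with $\sum A+\sum C\ne\sum B+\sum D$. This follows from the hypothesis if the four subsets are forced, and otherwise we vary one of them. For $\gamma\in L_4$, put
\[
B_\gamma=\{\beta\in B\setminus\{\gamma\}: A\ne\{\beta,\gamma\}\},\qquad
C_\gamma=\{\beta\in C\setminus\{\gamma\}: D\ne\{\beta,\gamma\}\}.
\]
It is enough to find a color $\gamma$ for $p_4$ such that $B_\gamma$ and $C_\gamma$ have distinct representatives. Note that $B_\gamma\ne\emptyset$ if $A\ne B$, and $C_\gamma\neq\emptyset$ if $C\ne D$. If $A=B$, then $C\ne D$ and any $\gamma\notin A$ works. The case $C=D$ is symmetric. Otherwise we fail only if $B_\gamma=C_\gamma$ is a singleton for all $\gamma\in L_4$. This forces $B=\{\beta,\beta'\}$, $A=\{\alpha,\beta\}$ and $L_4=\{\alpha,\beta,\beta'\}$, with $B_\alpha=B_\beta=\{\beta'\}$ and $B_{\beta'}=\{\beta\}$. So the map $\gamma\mapsto B_\gamma$ determines $B$ and $A$, and in the same way it determines $C$ and $D$. Hence $C=B$ and $D=A$, a contradiction.

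If $k=6$ or $k\ge 8$, then $L_2\ne L_3$, so some $\gamma\in L_3\setminus\{c_1\}$ satisfies $|L_2\setminus\{c_1,\gamma\}|\ge2$. Give $\gamma$ to $p_3$, apply induction to $p_3\cdots p_k$, and color $p_2$ last.
\end{proof}

\subsection{Systems of constraints}

A \emph{system} consists of variables, to which colors must be assigned, and of constraints $\ell\ne\lambda$, where $\ell$ is a non-zero real linear form and $\lambda\in\mathbb R$. Each variable is required to occur in at most five constraints. The \emph{incidence graph} $M$ is the bipartite graph between the variables and the constraints that have at least two variables. In this subsection $M$ is connected.

Let $Y$ be a non-empty set of variables. Color the other variables by decreasing distance to $Y$ in $M$. At each step, one constraint of the current variable contains another uncolored variable, and each other constraint excludes at most one color. So we violate no constraint. We call this \emph{reducing to $Y$}. A constraint with just one variable in $Y$ now forbids at most one color to it. Hence each $y\in Y$ has a list of allowed colors at least as large as the number of its constraints having two or more variables in $Y$. Reducing to a single variable also shows that
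\begin{equation}\label{slack}
\text{if some variable occurs in at most four constraints, then the system has a solution.}
\end{equation}

Assume now that all non-zero coefficients are $\pm1$, and let $B$ be a $2$-connected block of $M$. A constraint of $B$ is \emph{vertex-like} if all its variables in $B$ have the same sign. It is \emph{edge-like} if it has exactly two variables in $B$ and their signs are opposite. Let $B^*$ be obtained from $B$ by replacing each edge-like constraint with an edge between these two variables.

\begin{prop}\label{sys}
Suppose that the system has no solution. Then:
\begin{enumerate}
\item[i)] every constraint of $B$ is vertex-like or edge-like;
\item[ii)] $B^*$ is a simple graph, and it is a cycle or is complete;
\item[iii)] if $B^*$ is complete of order at least $4$ and $F$ is an edge-like constraint with variables $s,s'$ in $B$, then the other variables of $F$ can be colored so that, whichever color is then forbidden at $s$ and whichever at $s'$, the coloring extends to one satisfying all constraints other than $F$.
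\end{enumerate}
\end{prop}

\begin{proof}
Reduce to a set $Y$. If the variables in $Y$ of some constraint all have the same sign, then all assignments violating it use the same multiset of colors. We may therefore \emph{drop} this constraint, by forbidding one color to each of these variables. Call \emph{residual graph} the incidence graph between $Y$ and the undropped constraints with at least two variables in $Y$. The list of $y\in Y$ has size at least its degree $d(y)$ in this graph.

The Combinatorial Nullstellensatz~\cite{Alon} says that a real polynomial of degree $\sum e_y$ with a non-zero coefficient at $\prod y^{e_y}$ does not vanish identically on a product of sets of sizes greater than the $e_y$. So there is a solution whenever the product of the linear forms of the residual graph has a monomial with $e_y<d(y)$ for all $y$. Call such a monomial \emph{good}. Taking $Y=\{y,y'\}$ and the product $(y-y')^d$, we obtain:
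\begin{equation}\label{opp}
\text{two variables occur with opposite signs in at most one constraint.}
\end{equation}

We next show that
\begin{equation}\label{theta}
\text{if the residual graph is a theta, then there is a good monomial.}
\end{equation}
We prove this for arbitrary non-zero real coefficients. Let a variable $y$ of degree $2$ lie in the forms $\beta y+\ell$ and $\beta'y+\ell'$, having no other common variable. Taking the coefficient of $y^1$ replaces them by the single form $\beta'\ell+\beta\ell'$, and shortens a path of the theta by two. This is possible on any path of length at least $4$, and also when the lengths are $3,3,3$. We end with lengths $2,2,2$ or $1,3,3$. Up to scaling, the product is then one of the following, with all $b_i\ne0$.
\begin{itemize}
\item $\prod_{i=1}^3(x+b_iy)$. The coefficients of $x^2y$ and $xy^2$ are not both zero, since $\sum b_i^2>0$.
\item $(y_1+y_2+y_3)(b_1y_1+b_2y_2+b_3y_3)$. The coefficients $b_i+b_j$ of $y_iy_j$, $i<j$, are not all zero.
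\item $(x+y_1+y_2)(x+b_1y_1)(x+b_2y_2)$. The coefficients $1+b_1$, $1+b_2$ and $b_1+b_2+b_1b_2$ of $x^2y_1$, $x^2y_2$ and $xy_1y_2$ are not all zero.
\end{itemize}
This proves (\ref{theta}). Consequently no residual graph is a theta.

\medskip
i) Suppose that $F$ is a counterexample. Let $R$ be the graph on the variables in which two are adjacent if they share a constraint other than $F$. As $B-F$ is connected, there is a minimal set $Y$ such that $R[Y]$ is connected and contains three variables of $F$ that are not all of the same sign. By minimality, $Y$ contains exactly three variables of $F$, its \emph{terminals}: with four or more, one of two non-cut vertices of $R[Y]$ could be deleted. Also, every non-cut vertex of $R[Y]$ is a terminal. Having at most three non-cut vertices, $R[Y]$ is a path, a subdivided claw, or a triangle with a possibly trivial path attached at each corner.

Each edge of $R[Y]$ lies on an induced path that joins two terminals and avoids the third. If the edge came from two constraints other than $F$, we could reduce to this path and, by (\ref{opp}), drop constraints until two remain on this edge and one on each other edge. With $F$, this gives a theta. So each edge comes from just one constraint other than $F$.

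The residual graph of $Y$ is now a theta, unless $R[Y]$ has a triangle coming from three different constraints. In that case, if an attached path is non-trivial, deleting it from $Y$ while keeping its corner leaves a theta. Otherwise the corners are the terminals. Two of them have opposite signs in $F$, so by (\ref{opp}) their other common constraint can be dropped, which again leaves a theta.

\medskip
ii) The graph $B^*$ is simple by (\ref{opp}), and it is $2$-connected. It has no induced theta, since we could reduce to the variables of such a theta and drop the vertex-like constraints outside it. The rest is standard. Let $Z$ be a maximum clique if $B^*$ has a triangle, and a shortest cycle otherwise. Suppose $Z\ne B^*$.

Assume that a vertex $y\notin Z$ has two neighbors in $Z$. If $Z$ is a clique, then $y$, two neighbors and a non-neighbor of $y$ in $Z$ induce a theta. Otherwise $y$ has exactly two neighbors in $Z$, since $Z$ is shortest, and $Z+y$ is an induced theta. If there is no such $y$, take a shortest path between two vertices of $Z$ whose interior is non-empty and avoids $Z$. Together with the cycle $Z$, or with a third vertex of the clique $Z$, it induces a theta.

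\medskip
iii) Take four vertices of $B^*$ including $s$ and $s'$, reduce to the variables among them, and drop the vertex-like constraints not among them. When $F$ is replaced by a forbidden color at each of $s$ and $s'$, the residual graph is a subdivision of $K_4$ minus an edge. This is a theta, and (\ref{theta}) applies.
\end{proof}

\section{$(1,2,2,2,2,2)$-coloring}

\begin{Theorem}\label{main}
Every connected subcubic graph other than the Petersen graph is $(1,2,2,2,2,2)$-colorable.
\end{Theorem}

The proof takes the whole section. A connected subcubic graph that is not cubic can be made cubic by attaching, through bridges, copies of $K_4$ with one edge subdivided. Colorings pass to subgraphs, and $K_4$ is trivially colorable. So let $G$ be a connected cubic graph that is neither $K_4$ nor the Petersen graph.

We choose an independent set $I$ and show that $G^2-I$ is $5$-colorable apart from some copies of $K_6$, which come from subdivided Petersen graphs. These are repaired at the end.

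\subsection{The independent set}

Let $I$ be an independent set and $H=G-I$. The \emph{type} $t(v)$ of $v\in V(H)$ is its number of neighbors in $I$. We call $I$ \emph{optimal} if it maximizes
\[
\mu|I|-\sum_{v\in V(H)}\binom{t(v)}2,\qquad\text{where }\mu=\frac{27}4 .
\]
Thus $6<\mu<7$ and $2\mu>13$.

We often remove some vertices from $I$ and then add others, one at a time. The \emph{saving} is the decrease of the above sum caused by the removal. A vertex of type $2$ that loses a neighbor in $I$ contributes $1$ to it. A vertex of type $3$ contributes $2$ if it loses one neighbor, and $3$ if it loses more. The \emph{cost} of adding a vertex with no neighbor in the current set is the sum of the current types of its three neighbors, which is at most $6$. The \emph{gain} of the exchange is $\mu$ times the change in $|I|$, plus the saving, minus the costs. Below, stated savings and gains are lower bounds and stated costs are upper bounds. An optimal set admits no positive gain.

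Two distinct vertices of $H$ are \emph{siblings} if they have a common neighbor in $I$. For $v$ of type $1$, let $\sigma(v)$ be the sum of the types of its two neighbors in $H$. We call $v$ a \emph{center} if $\sigma(v)=4$, and \emph{deep} if $\sigma(v)=2$. To \emph{swap} $v$ is to remove its neighbor from $I$ and add $v$.

\begin{claim}\label{opt}
Every optimal set has the following properties.
\begin{enumerate}
\item[(A1)] Every vertex of $H$ has type at least $1$.
\item[(A2)] If $v$ has type $1$ and siblings $y,z$, of which $e$ are adjacent to $v$, then $t(y)+t(z)+e\le\sigma(v)+2$. If equality holds, swapping $v$ gives an optimal set.
\item[(A3)] If $v,y$ are non-adjacent siblings of type $1$ with $j$ common neighbors in $H$, then $\sigma(v)+\sigma(y)+j\ge7$.
\item[(A4)] If $v$ is deep, then its siblings not adjacent to it have type $2$, and swapping $v$ gives an optimal set.
\item[(A5)] A vertex of type $3$ has at most four siblings of type $3$.
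\end{enumerate}
\end{claim}

\begin{proof}
(A1) holds since $\mu>6$. For (A2), the swap saves $t(y)+t(z)-2$ and costs $\sigma(v)-e$.

(A3): Suppose not. Let $x$ be the common neighbor in $I$, let $z$ be its third neighbor, and let $z$ be adjacent to $e$ of $v,y$. Removing $x$ and adding $v,y$ saves $t(z)-1$ and costs $\sigma(v)+\sigma(y)+j+1-e\le 7-e$. The gain is positive unless $t(z)=1$ and $e=0$. In that case add $z$ too, for a total gain of $2\mu-13$.

(A4): A sibling $y$ of type $1$ satisfies $\sigma(y)+j\le4$, because common neighbors in $H$ have type $1$. So it is adjacent to $v$, by (A3). Hence each sibling contributes at least $2$ to the left side of (A2), whose right side is $4$.

(A5): Suppose that $v$ has five such siblings. Remove the three neighbors of $v$ and add $v$, at cost $0$. The saving is $14>2\mu$ unless $v$ also has a sibling of type $1$. Then the saving is $13$ and we add this sibling too, for a gain of $13-6-\mu>0$.
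\end{proof}

By (A1), the components of $H$ are paths and cycles.

\begin{claim}\label{acyclic}
For some optimal set, $H$ has no cycle.
\end{claim}

\begin{proof}
Consider the optimal sets for which $H$ has fewest cycles, and suppose this number is positive. Let $v$ lie on a cycle $Z$ and let $x$ be its neighbor in $I$. By (A4), swapping $v$ must create a cycle $Q+x$, where $Q$ is a path component of $H-v$. If $Q=Z-v$, the two neighbors of $v$ on $Z$ are deep siblings, hence adjacent, and $G=K_4$. So $Q$ is a component of $H$. In particular, for all the sets considered, the siblings of a vertex on a cycle have type $2$.

Starting from such a set $I_0$ and a cycle $Z_0$, define $I_{i+1}$ by swapping a vertex $v_i\in Z_i$ with its neighbor $x_i\in I_i$, and let $Z_{i+1}$ be the new cycle through $x_i$. Always choose $v_i\ne x_{i-1}$. Let $j$ be least such that $Z_j$ meets some $Z_i$ with $i<j$. Then $i\le j-2$. As $Z_0,\ldots,Z_{j-1}$ are disjoint, $v_i\in I_{j-1}$ and $Z_i-v_i$ is a component of $G-I_{j-1}$. The neighbors of $v_i$ lie in $Z_i\cup\{x_i\}$, which does not contain $v_{j-1}$, so $x_{j-1}\ne v_i$. Therefore $Z_j=(Z_i-v_i)+x_{j-1}$. The ends of $Z_i-v_i$ now lie on a cycle and are siblings through $v_i$, a contradiction.
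\end{proof}

A \emph{hook} is an end of a $5$-vertex path component of $H$ that is a sibling of the vertex at distance $3$ from it on this path. Among the optimal sets for which $H$ has no cycle, we fix $I$ so that
\begin{equation}\label{choice}
\begin{array}{l}
\text{the number of hooks is maximum and, subject to this,}\\
\text{the number of $4$-cycles of $G$ with two vertices in $I$ is minimum.}
\end{array}
\end{equation}

A component of $H$ is \emph{long} if it has at least four vertices. The two ends of a component with two or three vertices are \emph{partners}. Let $C=G^2-I$. Two vertices are adjacent in $C$ when they are siblings or are at distance at most $2$ in $H$. By (A1), each of the three neighbors in $G$ of a vertex of $H$ accounts for at most two of its neighbors in $C$.

A \emph{ring} is an $8$-cycle $u_1a_1u_2a_2u_3a_3u_4a_4$ of $G$ with all $a_i\in I$, in which $u_1,u_3$ are partners and $u_2,u_4$ are partners. We write $z_i$ for the third neighbor of $a_i$. If $z_1=z_3$ and $z_2=z_4$ are two vertices outside the ring and are adjacent in $C$, we call $\{u_1,u_2,u_3,u_4,z_1,z_2\}$ a \emph{Petersen set}. It is a clique of $C$.

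\begin{prop}\label{crit}
If $K\subseteq V(H)$ contains no Petersen set, then $C[K]$ is $5$-colorable.
\end{prop}

We prove this in the next three subsections, where $K$ is a minimal counterexample.

\subsection{The system associated with $K$}

The graph $C[K]$ has minimum degree at least $5$. This gives the first of the following two properties.
\begin{enumerate}
\item[(B1)] $K$ contains no center. A vertex of $K$ with a partner has four distinct siblings. If $v\in K$ has type $1$ and $\sigma(v)=3$, then all its neighbors in $C$ belong to $K$.
\item[(B2)] $C[K]$ has no six vertices $u,u',y_1,\ldots,y_4$ such that $u$ and $u'$ have no neighbor outside these six, each $y_i$ has at most two, and $y_1,y_2$ are non-adjacent.
\end{enumerate}
For (B2), color the rest of $K$ by minimality, give $y_1$ and $y_2$ a common color, and color $y_3,y_4,u,u'$ greedily in this order.

Let $p_1\cdots p_k$ be a long component. The \emph{pair} of an inner vertex $p_i$ is the set of its two siblings. Read the conditions of Proposition~\ref{path} with $f_i$ equal to the sum of the colors on the pair of $p_i$. Such a condition is a \emph{rule} if, for each $f_i$ in it, $p_i$ and both its siblings belong to $K$, and neither sibling is within distance $2$ of $p_i$ in $H$. We call a rule a $4$-rule if it has the form $f_i\ne f_{i+1}$, a $5$-rule if $k=5$, and a $7$-rule otherwise. By (B1), a path with a $5$-rule is contained in $K$.

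By (A3) and (B1), two siblings of type $1$ in $K$ are within distance $2$ in $H$. So the vertices written in a rule have type $2$ or $3$. By (A2), each pair of a rule contains a vertex of type $2$. By (A4), it contains two if it is the pair of a deep vertex.

Suppose that the vertices of types $2$ and $3$ of $K$ have a proper coloring $c$ in $C$ satisfying all rules. Then $c$ extends to $K$. Indeed, apply Proposition~\ref{path} to each long component, forbidding at each $p_i\in K$ the colors of its siblings in $K$ that are not within distance $2$ of it in $H$. The remaining forbidden colors, and the colors of ends outside $K$, may be chosen freely. Each condition that is not a rule has a free term of its own, so it can be satisfied.

We shall color the vertices of type $3$ first, and so we regard their colors as constants. The \emph{variables} are the vertices of type $2$ of $K$. The constraints are the rules and the \emph{edge constraints} $c(u)\ne c(v)$, where $u$ is a variable and $v$ is a neighbor of type $2$ or $3$ in $C[K]$. A \emph{variable of a rule} is one whose coefficient is non-zero after simplification. Rules without variables are set aside, and will be satisfied by the choice of the constants.

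A variable $u$ has five \emph{slots}. Four are the paths $uay$ with $a\in I$, and such a slot accounts for the edge constraint with $y$ or for the rule containing the pair of $y$. The fifth accounts for the edge constraint with the partner of $u$, or for the $5$-rule of the component of $u$. So $u$ occurs in at most five constraints. We call $u$ \emph{tight} if it occurs in exactly five. Its slots then give five different constraints, whence:
\begin{enumerate}
\item[(B3)] A tight variable has four distinct siblings, all in $K$, and none is its partner. It has a partner or is an end of a path with a $5$-rule. It is written at most once in each rule, and it is written in a rule as a sibling of each of its siblings of type $1$.
\end{enumerate}
A \emph{class} is the set of variables of a component of the incidence graph. It is \emph{tight} if all its variables are. By (\ref{slack}), the other classes can be colored whatever the constants are.

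\begin{claim}\label{rules}
Let $F$ be a rule of $p_1\cdots p_k$ with no variable in a non-tight class. Then one of the following holds.
\begin{enumerate}
\item[(C1)] At least two variables of $F$ belong to pairs of $F$.
\item[(C2)] $k\le5$, the vertices $p_2$ and $p_{k-1}$ have distinct siblings $r,r'$ of type $3$, and $F$ simplifies to $c(r)\ne c(r')$ or to $c(r)+c(y)\ne c(r')+c(y')$, where $y,y'$ are variables and one of them belongs to a pair of $F$.
\end{enumerate}
\end{claim}

\begin{proof}
Call a pair of $F$ \emph{dead} if it contains no variable of $F$. Each vertex of type $2$ in a dead pair is written on both sides of $F$. In a pair that is not dead, all vertices of type $2$ lie in one tight class, so all are variables of $F$. Assume that (C1) fails. Then some pair is dead, and so is every pair with two vertices of type $2$.

We first show that
\begin{equation}\label{same}
\text{two adjacent vertices $v,v'$ whose pairs occur in $F$ have different pairs.}
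\end{equation}
Suppose that both pairs are $\{s,z\}$, with $t(s)=2$. Let $x\neq x'$ be the neighbors of $v,v'$ in $I$. By (B1), $s$ has no partner, so its neighbor in $H$ has type $1$. If $t(z)=2$, the same holds for $z$. Then removing $x,x'$ and adding $s,z,v$ saves $2$ and costs $1+3+4$, a gain of $\mu-6$.

So $t(z)=3$. Neither $v$ nor $v'$ is deep, so $k=4$, say $v=p_2$ and $v'=p_3$. Removing $x,x'$ and adding $s,p_2$ saves $4$ and costs $1+3$. The new set is optimal and leaves no cycle. It has the component $xzx'p_3p_4$, in which $x$ is a hook. At most one hook is lost, namely the other end of the component of $s$. The $4$-cycle $xsx'z$ is no longer counted in (\ref{choice}), and no new one is counted. Indeed, $x'$ and $p_3$ now have type $1$, the neighbors of $x$ in the new set are $s$ and $p_2$, and these two have no other common neighbor. This contradicts (\ref{choice}) and proves (\ref{same}).

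\medskip\noindent\textbf{Case 1.} $F$ is a $4$-rule.

The pair of a deep vertex would be dead, contrary to (\ref{same}). So $k=4$. Some vertex of type $2$ lies in both pairs, so both are dead. Their other members are distinct by (\ref{same}), and hence have type $3$. This is (C2).

\medskip\noindent\textbf{Case 2.} $F$ is a $7$-rule.

The vertices $p_{k-4}$ and $p_{k-2}$ are deep. The pair of $p_{k-4}$ is dead and differs from that of $p_{k-5}$, so it contains a sibling $s$ of $p_{k-2}$. Swap $p_{k-4}$. In the new optimal set, $s$ and $p_{k-2}$ are non-adjacent siblings of type $1$ with no common neighbor in $H$, and both have $\sigma\le3$. This contradicts (A3).

\medskip\noindent\textbf{Case 3.} $F$ is a $5$-rule.

Let $x\ne x'$ be the neighbors of $p_2,p_4$ in $I$. Suppose first that their pairs are $\{s,z\}$ and $\{s,z'\}$ with $t(s)=2$. Then both pairs are dead. Remove $x,x'$ and add $p_2,p_4,s$, at cost $3+4+4$.
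\begin{itemize}
\item If $z\ne z'$, then $z$ has type $3$ or is $p_5$, and $z'$ has type $3$ or is $p_1$. Each of $z,z'$ either contributes $2$ to the saving, or contributes $1$ and lowers the cost by $1$. The gain is $\mu+5-11>0$.
\item If $z=z'$, then $s$ has no partner by (B1), and the cost drops to $10$. If $t(z)=3$, the gain is $\mu+4-10>0$. If $t(z)=2$, then $z$ has no partner either, and we add it at cost $5$. The gain is $2\mu+2-15>0$.
\end{itemize}

So the pairs share no vertex of type $2$. By symmetry the pair of $p_4$ is dead, and it must be $\{p_1,r'\}$ with $t(r')=3$. The pair of $p_2$ cannot consist of two vertices of type $2$, since it would be dead and only $p_5$ can cancel. So it is $\{y,r\}$ with $t(y)=2$ and $t(r)=3$.
\begin{itemize}
\item If $y=p_5$ and $r=r'$, then $p_2,p_4,p_3,r,p_1,p_5$ contradict (B2), as $p_3$ and $r$ are not siblings by (A4).
\item If $y=p_5$ and $r\ne r'$, then removing $x,x'$ and adding $p_2,p_4$ saves $6$ and costs $2+3$.
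\item If $y\ne p_5$ and $r=r'$, swap $p_4$. The new set is optimal by (A2). The component $p_1\cdots p_5$, with one hook, gives way to $p_3p_2p_1x'r$, with two. This contradicts (\ref{choice}).
\end{itemize}
Hence $y\neq p_5$ and $r\ne r'$, which is (C2) with $y'=p_5$.
\end{proof}

In particular, every rule with a variable in a tight class has at least two variables. So in a tight class, the degree of a variable in the incidence graph is $5$ minus its number of siblings of type $3$.

\begin{claim}\label{thin}
A variable $u$ of a tight class has degree at least $2$ in the incidence graph. If its degree is $2$, then it occurs in no rule.
\end{claim}

\begin{proof}
Suppose that $u$ has three siblings of type $3$. Let $y$ be its fourth sibling and $u'$ its neighbor in $H$. Removing the two neighbors of $u$ from $I$ and adding $u$ gains $6+t(y)-t(u')-\mu$. If $t(y)=1$, then $y$ is not a center and is not within distance $2$ of $u$ in $H$. So we can add $y$ at cost $4$, for a total gain of $1$. Hence $t(y)\ge 2$, and as $\mu<7$ we get $t(y)=t(u')=2$. Both assertions follow.
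\end{proof}

\subsection{Coloring the vertices of type 3}

An end-block of the incidence graph of a tight class is \emph{plain} if it contains no rule and its edge constraints form a cycle or a complete graph of order at least $4$.

\begin{claim}\label{pre}
The vertices of type $3$ of $K$ have a proper coloring in $C$ such that $c(r)\ne c(r')$ for each rule satisfying (C2), and the system of each tight class with a plain end-block has a solution.
\end{claim}

\begin{proof}
We impose \emph{special constraints} on the vertices of type $3$. Those of kind (S1) are the inequalities $c(r)\ne c(r')$ of the statement. We add at most one for each plain end-block $B$. Call a variable of $B$ \emph{private} if it is not a cut vertex. A private variable has a partner in $B$, and each of its siblings lies in $B$ or has type $3$.

\medskip\noindent\textbf{Case 1.} The edge constraints of $B$ form $K_n$, where $4\le n\le6$.

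We first find a ring with all $u_i$ in $B$.
\begin{itemize}
\item If $n=4$, the partners form a perfect matching. The other four edges join siblings and give a ring, in which all $z_i$ have type $3$.
\item If $n=5$, one variable $w$ has no partner in $B$. The other four are private and are the siblings of $w$. They give a ring with $z_1=z_3=w$ and with $z_2,z_4$ of type $3$.
\item If $n=6$, take two partners $w,w'$. The other four variables give a ring with $z_1=z_3=w$ and $z_2=z_4=w'$.
\end{itemize}
By (B3), consecutive $z_i$ are distinct. If $z_1=z_3$ and $z_2=z_4$, then $K$ contains a Petersen set, or $u_1,u_2,z_1,z_2,u_3,u_4$ contradict (B2). So, after rotating the ring, $z_2$ and $z_4$ are distinct and have type $3$. We impose
\[
c(z_2)\ne c(z_4).\tag{S2}
\]
After reducing to $\{u_1,\ldots,u_4\}$, the list of $u_i$ consists of all colors but $c(z_{i-1})$ and $c(z_i)$, with indices modulo $4$. These lists have size at least $3$ and are not all equal, so they have distinct representatives.

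\medskip\noindent\textbf{Case 2.} The edge constraints of $B$ form a cycle.

Reduce to the variables of $B$. Their lists have size at least $2$, so they can be colored unless the cycle is odd and all lists are the same $2$-set. For an even cycle we impose nothing. At each private variable, one edge of the cycle leads to its partner and the other to a sibling. So an odd cycle can be written $wu_1\cdots u_{2m}$, where $w$ is the cut vertex, $u_{2i-1}$ and $u_{2i}$ are partners, and the other edges join siblings.

Each $u_i$ has three siblings of type $3$. Two of them are adjacent to the same neighbor $b_i\in I$ of $u_i$. Let $g_i$ be the sum of the colors of the three. It suffices to ensure that $g_1\ne g_2$, $g_2\ne g_3$ or $g_3\neq g_4$.

Suppose $m\ge2$, and let $a\in I$ be the common neighbor of $u_2$ and $u_3$. If $b_2$ and $b_3$ have no common neighbor, then removing $b_2,a,b_3$ and adding $u_2,u_3$ saves $12$ and costs $2+3$, a gain of $7-\mu$. So $N(b_2)=\{u_2,q,r\}$ and $N(b_3)=\{u_3,q,r'\}$. If $r\ne r'$, we obtain $g_2\neq g_3$ by imposing
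\[
c(r)\ne c(r').\tag{S3}
\]
Assume $r=r'$. Since $u_1$ and $u_4$ are not siblings, the third neighbor of $q$ is not adjacent to both. By symmetry $q$ is not a sibling of $u_1$. We impose
\[
g_1\ne g_2,\tag{S4}
\]
in which $q$ has a non-zero coefficient. In both cases we \emph{mark} $q$.

Suppose $m=1$. For $i=1,2$, let $a_i\in I$ have the neighbors $w,u_i,q_i$, where $t(q_i)=3$. If $q_2$ is not adjacent to $b_1$, then removing $b_1,a_1,a_2$ and adding $u_1,w$ saves $11$ and costs $1+3$, a gain of $7-\mu$. Hence $N(b_1)=\{u_1,q_2,r\}$, and likewise $N(b_2)=\{u_2,q_1,r'\}$. If $r=r'$, then $u_1,u_2,w,r,q_1,q_2$ contradict (B2). So $r\ne r'$. We impose (S3), which gives $g_1\ne g_2$, and we mark $q_1$ and $q_2$.

\medskip
It remains to satisfy the special constraints together with the inequalities between siblings of type $3$. Identical constraints are counted once. Each constraint containing a vertex $r$ \emph{arises at} a neighbor $a$ of $r$, in the following sense: it is the inequality with another neighbor of $a$, or it comes from the rule of a neighbor of $a$ of type $1$, or from the block of a private neighbor of $a$. At most one special constraint containing $r$ arises at $a$. Indeed, private siblings lie in the same block, and neither a private variable nor a vertex whose pair occurs in a rule has a sibling of type $1$. Hence at most two constraints containing $r$ arise at $a$.

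For a marked vertex, at most two constraints in all arise at its two neighbors named in Case~2. So it lies in at most four constraints, and the marked vertices can be colored last. Discard them and the constraints containing them, which include all those of kind (S4). We show that each remaining vertex $r$ lies in at most four remaining constraints. A greedy coloring then finishes the proof.

Suppose that $r$ lies in five. If a constraint (S1) or (S2) arises at $a$, then $r$ is the only neighbor of $a$ of type $3$. If a constraint (S3) arises at $a$, then the only other one is marked. So two remaining constraints arise at $a$ only if its other two neighbors are unmarked and of type $3$. It follows that $r$ has four distinct unmarked siblings of type $3$ through two neighbors $b,b'$, and that a fifth constraint arises at its third neighbor $a$. By (A5), this constraint is neither an inequality between siblings nor of kind (S3).

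If it is of kind (S1), the other neighbors of $a$ are a vertex $p$ of type $1$ with $\sigma(p)=3$ and a vertex of type $2$. Removing $a,b,b'$ and adding $r,p$ saves $3+8+1$ and costs $0+4$, a gain of $8-\mu$.

If it is of kind (S2), say $r=z_2$ and $a=a_2$, then $z_4$ is not among the four siblings. Remove $a_4,a_1,a_2,b,b'$. The $u_i$ contribute $4$ to the saving, $z_2$ contributes $3$, the four siblings $8$, and $z_4$ contributes $2$. The vertex $z_1$ has type at least $2$ and contributes at least $1$ more, even if it is one of the four siblings. Adding $u_1,u_2,z_2$ costs $1+2+1$. The gain is $18-4-2\mu>0$, a contradiction.
\end{proof}

\subsection{Coloring the tight classes}

Color the vertices of type $3$ by Claim~\ref{pre}. By Claim~\ref{rules}, this satisfies the rules without variables. Next color the non-tight classes by (\ref{slack}). The following claim shows that $C[K]$ is $5$-colorable, and so completes the proof of Proposition~\ref{crit}.

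\begin{claim}\label{tight}
Each tight class can be colored so that either all its constraints hold, or all hold but one rule, which is the only condition of its path, and the inner vertices of this path are properly colored as well.
\end{claim}

\begin{proof}
Suppose not, and let $M$ be the incidence graph of the class. Its coefficients are $\pm1$ by (B3), so Proposition~\ref{sys} applies. By Claim~\ref{pre}, $M$ has no plain end-block.

Call a $2$-connected block of $M$ \emph{pendant} if its only cut vertex is a $5$-rule $F$, and the variables of $F$ in it are exactly the two ends of the path of $F$. Let $M'$ be obtained by deleting each pendant block except for its cut vertex. A variable of $M'$ keeps all its constraints. A rule of $M'$ keeps all the variables in its pairs, and if it loses a variable then it satisfies (C1). By Claims~\ref{rules} and~\ref{thin}, the connected graph $M'$ has minimum degree at least $2$.

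Let $B$ be an end-block of $M'$. It is a $2$-connected block of $M$, so $B^*$ is a cycle or is complete. Also $B$ contains a rule, for otherwise it would be a plain end-block of $M$. If $B^*$ were a cycle, this rule would have a variable of degree $2$, contrary to Claim~\ref{thin}. So $B^*$ is complete, of order at least $4$.

We show that every rule $F$ of $B$ is a cut vertex of $M'$. Let $P=p_1\cdots p_k$ be its path.

Suppose first that $F$ is edge-like, with variables $s,s'$ in $B$. If $F$ satisfies (C2), then since $c(r)\ne c(r')$ only one assignment of $s,s'$ violates it, and Proposition~\ref{sys}\,iii) gives a solution. So $F$ satisfies (C1).

If $s$ lies in a pair of $F$, the other member of this pair has type $3$. Otherwise that member would lie on a $4$-cycle of $M$ through the edge $sF$, and hence in $B$. The same holds for $s'$. So if both lie in pairs, these are the pairs of $p_2$ and $p_{k-1}$, say in this order. Then $k\in\{4,5,7\}$ and $F$ is the only condition of $P$. Color the other variables of $F$ as in Proposition~\ref{sys}\,iii). Every tight variable adjacent in $C$ to an inner vertex of $P$ is a variable of $F$, so $s$ and $s'$ are the only uncolored variables with such a neighbor. Color the inner vertices of $P$ by Proposition~\ref{path}, using provisional values of $s,s'$ that satisfy $F$. By tightness, $p_2$ is the only inner vertex of $P$ adjacent to $s$ in $C$, and $p_{k-1}$ is the only one adjacent to $s'$. Forbidding $c(p_2)$ at $s$ and $c(p_{k-1})$ at $s'$, we obtain a coloring as in the claim, a contradiction.

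Hence an edge-like $F$ is a $5$-rule, and one of $s,s'$ is an end of $P$. By (C1), a pair of $F$ contains a variable of $F$ outside $B$, so $F$ is a cut vertex of $M'$.

Suppose now that $F$ is vertex-like. Constraints are pairwise non-adjacent in $B^*$, so $F$ contains all variables of $B$. There are at least three of them, all on the same side of $F$, and each is written only once. Thus $F$ is a $5$-rule in which nothing cancels, or a $7$-rule in which at most one vertex cancels. Each side of a $7$-rule includes the pair of a deep vertex. In both cases, a pair on the other side contains a variable of $F$. It lies outside $B$, so $F$ is again a cut vertex of $M'$.

\medskip
Therefore $B$ contains exactly one rule $F$, and no variable of $B$ is a cut vertex. By (B3), each variable of $B$ that is not an end of $P$ has a partner in $B$. Four cases remain.

\medskip\noindent\textbf{Case 1.} $F$ is edge-like and joins the two ends of $P$. Then $B$ is pendant, contrary to the definition of $M'$.

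\medskip\noindent\textbf{Case 2.} $F$ is edge-like and joins an end of $P$ to a member $s$ of a pair. Then $B$ has an odd number of variables. As $s$ has a sibling of type $3$, it has degree at most $4$, so this number is $5$. The two variables other than the end, $s$ and the partner of $s$ are partners. They are also the siblings of $s$ through its second neighbor in $I$, and hence siblings of each other. This contradicts (B3).

\medskip\noindent\textbf{Case 3.} $F$ is a vertex-like $5$-rule. The variables of $B$ are an end of $P$ and the two members of a pair. These two are both partners and siblings, contrary to (B3).

\medskip\noindent\textbf{Case 4.} $F$ is a vertex-like $7$-rule. The number of variables of $B$ is even, so they form the pairs of two inner vertices $v,v'$ at distance $3$ on $P$. As they are pairwise joined by edge constraints, they give a ring with $z_1=v$, $z_3=v'$ and $t(z_2)=3$. Removing $a_1,a_2,a_3$ and adding $u_2,u_3,v,v'$ saves $6$ and costs $1+2+4+4$. The gain is $\mu-5$, a final contradiction.
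\end{proof}

\subsection{The Petersen sets}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a Petersen set, with the notation of its ring. Its six vertices are adjacent to the six different $2$-subsets of $\{a_1,\ldots,a_4\}$. The couples $\{u_1,u_3\}$, $\{u_2,u_4\}$ and $\{z_1,z_2\}$ correspond to complementary subsets. Each couple is joined in $G$ by an edge or by a path of length two, whose middle vertex we call its \emph{link}. A link is a center, except that the link of $\{z_1,z_2\}$ may belong to $I$.

If there were no link, $G$ would be the Petersen graph. When $z_1z_2$ is an edge, the three couples play symmetric roles. So we may choose the notation so that $\{z_1,z_2\}$ has a link $m$. Let $m'$ and $m''$ be the links of $\{u_1,u_3\}$ and $\{u_2,u_4\}$, when they exist. The Petersen set, the $a_i$ and the links form a \emph{piece}.

Since $C$ has maximum degree at most $6$, two intersecting Petersen sets share at least five vertices, and hence some $u_i$. This vertex has only five neighbors in $C$ that are not centers, so the sets are equal. Each $a_i$ and each link has at least two neighbors in its Petersen set, so the pieces are disjoint too. Only links have neighbors outside their piece. A center is not adjacent to any $a_i$.

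By Proposition~\ref{crit}, the vertices of $H$ outside all pieces can be properly colored in $C$. We now treat the pieces one at a time, ignoring any instruction about a missing link.
\begin{enumerate}
\item Give $m',m'',z_1,z_2$ distinct colors, in this order, each avoiding the colors of its siblings outside the piece. There are at most two such siblings for $m'$ and $m''$, and at most one for $z_1$ and $z_2$, so this is possible.
\item Put $c(u_4)=c(m')$ and $c(u_1)=c(m'')$, and complete so that $u_1,u_3,u_4,z_1,z_2$ have five different colors.
\item Move $u_2$ into the independent set and $a_1,a_2$ out of it. Put $c(a_1)=c(z_2)$ and $c(a_2)=c(z_1)$.
\item If $m$ is a center, give it a color different from $c(z_1)$, $c(z_2)$ and the colors of its two siblings.
\end{enumerate}
In each of $\{u_4,m'\}$, $\{u_1,m''\}$, $\{a_1,z_2\}$ and $\{a_2,z_1\}$, the two vertices are at distance at least $3$. The colored vertices within distance $2$ of a center $m$ are among $z_1,z_2,a_1,a_2$ and its siblings. Finally, a colored vertex of the piece is within distance $2$ of a colored vertex outside it only if they are siblings, and steps 1 and 4 deal with this. The modified set is independent, and each color class is a $2$-packing. This is a $(1,2,2,2,2,2)$-coloring of $G$.
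\end{proof}

The exception in Theorem~\ref{main} is necessary, since the Petersen graph has ten vertices, diameter $2$ and independence number $4$. The sequence is also sharp. Gastineau and Togni~\cite{GT} gave a bipartite cubic graph of order $14$ that is not $(1,2,2,2,2,3)$-colorable, so the last term can be neither deleted nor increased.

\section{Concluding remarks}

Together with~\cite{HLW}, Theorem~\ref{main} shows that one color can be saved in each of the two general bounds of~\cite{GT}, with the Petersen graph as the only connected exception. We end with three questions that our method leaves open; the first is from~\cite{GT}.
\begin{itemize}
\item Does every connected subcubic graph other than the Petersen graph have a $(1,1,2,3)$-coloring?
\item Does Theorem~\ref{main} extend to the list setting of Choi and Liu~\cite{CL}?
\item Is every subcubic graph of sufficiently large girth $(1,2,2,2,2)$-colorable?
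\end{itemize}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, \emph{Combin. Probab. Comput.} 8 (1999), 7--29.
\bibitem{Bor} O. V. Borodin, Criterion of chromaticity of a degree prescription, \emph{Abstracts of the IV All-Union Conference on Theoretical Cybernetics}, Novosibirsk (1977), 127--128.
\bibitem{Cat} P. A. Catlin, Brooks' graph-coloring theorem and the independence number, \emph{J. Combin. Theory Ser. B} 27 (1979), 42--48.
\bibitem{CL} I. Choi and X. Liu, Between proper and square colorings of sparse graphs, arXiv:2509.03080.
\bibitem{CK} D. W. Cranston and S.-J. Kim, List-coloring the square of a subcubic graph, \emph{J. Graph Theory} 57 (2008), 65--87.
\bibitem{EM} A. El Zein and M. Mortada, Advances on the packing coloring conjectures of subcubic graphs, arXiv:2503.20239.
\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
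\bibitem{GT} N. Gastineau and O. Togni, $S$-packing colorings of cubic graphs, \emph{Discrete Math.} 339 (2016), 2461--2470.
\bibitem{HKS} J. Hladk\'y, D. Kr\'al' and U. Schauz, Algebraic proof of Brooks' theorem, arXiv:0905.3475.
\bibitem{HLW} X. Hou, X. Liu and X. Wang, Every connected subcubic graph except the Petersen graph is packing $(1,1,2,2)$-colorable, arXiv:2603.23434.
\bibitem{LW} X. Liu and Y. Wang, Partition subcubic planar graphs into independent sets, arXiv:2408.12189.
\bibitem{LZZ} X. Liu, X. Zhang and Y. Zhang, Every subcubic graph is packing $(1,1,2,2,3)$-colorable, arXiv:2404.09337.
\bibitem{MT} M. Mortada and O. Togni, Further results and questions on $S$-packing coloring of subcubic graphs, \emph{Discrete Math.} 348 (2025), 114376.
\bibitem{TT} B. Tarhini and O. Togni, $S$-packing coloring of cubic Halin graphs, arXiv:2209.09135.
\end{thebibliography}

\end{document}
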